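\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand\CC{\mathbb{C}}
\newcommand\PP{\mathbb{P}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\cH{\mathcal{H}}
\newcommand\cU{\mathcal{U}}
\newcommand\ip[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\divi}{div}

\begin{document}

\title{Special cubic fourfolds and Poisson summation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Li and Zhang that the degrees of the special cubic divisors are the Fourier coefficients of an explicit modular form of weight $11$ and level $3$. No modularity theorem for special cycles is assumed.
\end{abstract}

\maketitle

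\section{Introduction}

The quartic surfaces of Picard rank at least two form countably many hypersurfaces in the space of all quartics. Maulik and Pandharipande \cite{MP} found their degrees among the coefficients of a modular form.

For cubic fourfolds the corresponding loci were studied by Hassett \cite{Ha}. They consist of the cubics with an integral Hodge class which spans, with the square of the hyperplane class, a lattice of given discriminant $d\equiv0,2 \bmod 6$. Let $C_d\subset\PP^{55}$ be the resulting \emph{special cubic divisor} in the space of cubics. As in \cite[\S2.2]{LZ}, it is the pullback of a Heegner divisor and carries the multiplicities of that divisor (see \S2.2 below). With $q=e^{2\pi i\tau}$, put
\[
\alpha(q)=1+6\sum_{n\ge1}q^n\sum_{d|n}\Big(\frac d3\Big),\qquad
\beta(q)=\sum_{n\ge1}q^n\sum_{d|n}(n/d)^2\Big(\frac d3\Big).
\]
Our purpose is to give a simpler proof of the following result.

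\begin{theorem}[Li--Zhang \cite{LZ}]\label{main}
The series $\Theta(q)=-2+\sum_{d>2}\deg(C_d)\,q^{d/6}$ is a modular form of weight $11$ and level $3$. Explicitly,
\begin{align*}
\Theta(q)={}&\big(-\alpha^{11}+162\,\alpha^8\beta+91854\,\alpha^5\beta^2+2204496\,\alpha^2\beta^3\big)(q)\\
&+\big(-\alpha^{11}+66\,\alpha^8\beta-1386\,\alpha^5\beta^2+9072\,\alpha^2\beta^3\big)(q^{1/3})\\
={}&-2+192\,q+3402\,q^{4/3}+196272\,q^2+917568\,q^{7/3}+\cdots.
\end{align*}
\end{theorem}

The last coefficient is misprinted as $915678$ in \cite[Theorem 1]{LZ}; it appears correctly in Theorem 3 there. The multiplicities in $C_d$ are needed for the formula to hold. Remark \ref{reduced} extracts the degrees of Hassett's reduced divisors.

The proof in \cite{LZ} rests on the modularity theorem of Borcherds and McGraw \cite{Bo,Mc} and on the description of the period map by Laza and Looijenga \cite{La,Lo}. It identifies the form by means of a dimension formula for the Weil representation, vector-valued Eisenstein series, Rankin--Cohen brackets and Grothendieck--Riemann--Roch. An independent proof by Iliev, Scheidegger and Katzarkov, with another basis of vector-valued forms, is reported in \cite{LZ}. Recent work on these divisors \cite{BHK} also takes the modularity theorem as an input.

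We use none of these tools. Stokes' theorem and Poisson summation on a pencil give one functional equation for two scalar series. This equation says that a sum of three nonnegative numbers is zero, and their vanishing determines the series. Thus no degree has to be known in advance except that of the discriminant, and we need not know that the divisor of discriminant $2$ is empty. What we quote is classical: the cohomology lattice of a cubic, Picard--Lefschetz theory, Griffiths' residue and extension theorems, and the basic properties of $\alpha$ and $\beta$.

The analytic step is the method of Kudla and Millson \cite{KM}, which becomes elementary on a compact curve, and we claim no novelty for it. The form $\varphi$ in \S3 is theirs, and its primitive $\psi$ is a derivative of Kudla's Green function \cite{Ku,BF}. Garc\'ia \cite{Ga} studies the same integrals for degenerating variations of Hodge structure. The double cover of the pencil is borrowed from \cite{MP}. Our contribution is the scalar reduction and the positivity argument, which we have not seen elsewhere.

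\subsection*{Outline of paper}
Section 2 defines the divisors and bounds the first coefficients. Section 3 proves the functional equation, and Section 4 solves it.

\section{Special cubic divisors and Lefschetz pencils}

\subsection{Periods}
For a smooth cubic fourfold $X$, the lattice $L=H^4(X,\ZZ)_{\rm prim}$ is isometric to $A_2\oplus U^{2}\oplus E_8^{2}$ \cite[\S2.1]{Ha}. So it has signature $(20,2)$ and index $3$ in its dual $L^\vee$, and
\begin{equation}\label{norms}
\ip vv\in2\ZZ\quad(v\in L),\qquad \ip vv\in\tfrac23+2\ZZ\quad(v\in L^\vee\setminus L).
\end{equation}
The space $H^{3,1}(X)$ is a line, and a generator $\omega$ satisfies
\begin{equation}\label{HR}
\ip\omega\omega=0,\qquad\ip\omega{\bar\omega}<0.
\end{equation}
Thus $L_\RR=V_+\oplus V_-$, where the plane $V_-$ spanned by $\operatorname{Re}\omega$ and $\operatorname{Im}\omega$ is negative definite and $V_+=V_-^\perp$ is positive definite. We write $v=v_++v_-$ accordingly. The Hodge classes are those with $\ip v\omega=0$.

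Let $\cU\subset\PP^{55}$ be the open set of cubics which are smooth or have a single node; its complement has codimension two. The discriminant $\Delta$ has degree $6\cdot2^5=192$ and is smooth in $\cU$. Let $\pi:\widetilde\cU\to\cU$ be the double cover branched along it. The local monodromy around $\Delta$ is the reflection $r_\delta$ in a vanishing cycle $\delta\in L$, with $\ip\delta\delta=2$. Hence the lattices $L$ extend to a local system on $\widetilde\cU$.

A polarized variation of Hodge structure extends across a smooth divisor around which it has trivial monodromy (\cite[\S9]{Gr2}, \cite[(4.11)]{Sc}). So the lines $H^{3,1}$ extend to a holomorphic line subbundle $\cH\subset L\otimes\mathcal O_{\widetilde\cU}$ which satisfies \eqref{HR} everywhere. From now on $\omega$ is a local generator of $\cH$, and $v$ is a local flat section.

\subsection{Heegner divisors}
For $d>0$ consider the divisor
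\[
\widetilde Z_d=\sum_{v\in L^\vee,\ 3\ip vv=d}\divi\ip v\omega\qquad\text{on }\widetilde\cU.
\]
No function $\ip v\omega$ here vanishes identically, by Lemma \ref{pencil}(c) below. The sum is locally finite because $V_+$ is definite. It is invariant under the covering involution, so $\widetilde Z_d=\pi^*Z_d$ for an effective $\QQ$-divisor $Z_d$ on $\cU$. By the theorems of Remmert--Stein and Chow, $Z_d$ extends to an algebraic divisor on $\PP^{55}$.

The Heegner divisor of \cite[\S2.2]{LZ} is the same sum taken over a single coset of $L$ in $L^\vee$. Since $v\mapsto-v$ exchanges the two nonzero cosets, the special cubic divisors are
\begin{equation}\label{Cd}
C_d=Z_d\quad(d\equiv0\bmod6),\qquad C_d=\tfrac12Z_d\quad(d\equiv2\bmod6).
\end{equation}
For all other $d$ we have $Z_d=0$, by \eqref{norms}.

\subsection{Degrees along a pencil}
Let $F_t=F_0+tF_1$ be a general pencil of cubics. It lies in $\cU$, it is transverse to $\Delta$, and the cubic $F_1=0$ is smooth. Its preimage $Y\subset\widetilde\cU$ is a compact Riemann surface with $192$ ramification points.

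\begin{lemma}\label{pencil}
\textup{(a)} At each ramification point, $\ip\delta\omega=0$ for the corresponding vanishing cycle $\delta$.

\textup{(b)} $\deg\cH|_Y\le4$.

\textup{(c)} If $0\ne v\in L^\vee$, then $\ip v\omega$ does not vanish identically on any open subset of $Y$.
\end{lemma}

\begin{proof}
Translate $t$ so that the nodal cubic is $F_0=0$, and use the coordinate $s=\sqrt t$ on $Y$.

(a) We have $\cH_{-s}=r_\delta\cH_s$, so the line $\cH_0$ is stable under $r_\delta$. Being isotropic, it is not $\CC\delta$. Hence it lies in $\delta^\perp$.

(b) Let $\Omega$ be a generator of $H^0(\PP^5,K_{\PP^5}(6))$. By Griffiths' residue theorem (\cite{Gr1}, \cite[\S6.1]{V2}), $\sigma(t)=\Res(\Omega/F_t^2)$ generates $H^{3,1}$ whenever $F_t=0$ is smooth. As a section of $\cH|_Y$, it has a double zero at each of the two points over $t=\infty$. We must examine it at $s=0$.

By transversality, $F_1$ does not vanish at the node. The holomorphic Morse lemma gives coordinates there in which
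\[
f:=-F_0/F_1=z_1^2+\dots+z_5^2,\qquad \frac{\Omega}{F_t^2}=\frac{g\,dz}{(f-t)^2},\qquad g(0)\neq0,
\]
with $dz=dz_1\wedge\dots\wedge dz_5$. For small $t>0$, the cycle $\delta$ is the boundary of the real ball $\{f\le t\}\subset\RR^5$. Integrating the Taylor series of $g$ over this ball, we get
\[
I(t):=\int_{f\le t}g\,dz=t^{5/2}(c_0+c_1t+\cdots),\qquad c_0\ne0.
\]
If $T$ is a tube around $\delta$, then $I'(t)=\int_\delta g\,dz/df=\frac1{2\pi i}\int_Tg\,dz/(f-t)$. One more derivative gives, up to sign,
\begin{equation}\label{period}
\ip\delta\sigma=I''(t)=s\,\big(\tfrac{15}4c_0+O(s^2)\big).
\end{equation}
By (a), the ratio $\sigma/\omega=\ip\delta\sigma/\ip\delta\omega$ is therefore meromorphic of order at most $0$ at $s=0$. So $\sigma$ is a meromorphic section of $\cH|_Y$ whose only zeros are the two double zeros over $\infty$.

(c) Suppose $\ip v\omega\equiv0$. By analytic continuation, the same holds for every monodromy translate of $v$ in the pencil. The vanishing cycles span $L_\QQ$ \cite[\S2.3]{V2}, so $\ip v\delta\ne0$ for one of them. As $v-r_\delta v=\ip v\delta\,\delta$, we get $\ip\delta\omega\equiv0$, contrary to \eqref{period}.
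\end{proof}

Now put
\[
b_0=-\tfrac12\deg\cH|_Y,\qquad b_n=\deg Z_{2n}=\tfrac12\deg\widetilde Z_{2n}|_Y\quad(n\ge1).
\]
By Lemma \ref{pencil}(a), both $\delta$ and $-\delta$ contribute to $\widetilde Z_6$ at every ramification point. Together with Lemma \ref{pencil}(b) and \eqref{norms}, this gives
\begin{equation}\label{ineq}
b_0\ge-2,\qquad b_1\ge0,\qquad b_2=0,\qquad b_3\ge192.
\end{equation}

\section{A theta series of signature $(20,2)$}

In this section we prove a functional equation relating the two series
\[
G(\tau)=\sum_{n\ge0}b_nq^n,\qquad A(\tau)=\sum_{n\ge0}b_{3n}q^n.
\]

\begin{theorem}\label{FE}
Both series converge on the upper half-plane, and
\begin{equation}\label{fe}
A(\tau)=\frac{i}{\sqrt3}\,\tau^{-11}\,G\Big(\!-\frac1{3\tau}\Big).
\end{equation}
\end{theorem}

\subsection{The Kudla--Millson form}
Let $z$ be a local coordinate on $Y$, and put $\nu=\frac i{2\pi}dz\wedge d\bar z$. For $v\in L_\RR$ set
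\[
\rho=-\ip\omega{\bar\omega},\qquad R_v=\frac{|\ip v\omega|^2}{\rho},\qquad
\xi=\rho^{-1/2}\big(\partial_z\omega-(\partial_z\log\rho)\,\omega\big).
\]
Then $\ip{v_-}{v_-}=-2R_v$. The vector $\xi$ is orthogonal to $\omega$ and $\bar\omega$, so it lies in $V_+\otimes\CC$. Where $R_v\ne0$, differentiation gives
\begin{equation}\label{derivs}
\frac{|\partial_zR_v|^2}{R_v}=|\ip v\xi|^2,\qquad
\partial_z\partial_{\bar z}\log R_v=-\partial_z\partial_{\bar z}\log\rho=\ip\xi{\bar\xi}.
\end{equation}
In particular $\ip\xi{\bar\xi}\,\nu$ is the Chern form of $\cH|_Y$. For $y=\operatorname{Im}\tau>0$ define
\begin{align*}
e_\tau(v)&=\exp\big(\pi i\tau\ip vv-4\pi yR_v\big)=\exp\big(\pi i\tau\ip{v_+}{v_+}+\pi i\bar\tau\ip{v_-}{v_-}\big),\\
\varphi_\tau(v)&=e_\tau(v)\,\big(4\pi y\,|\ip v\xi|^2-\ip\xi{\bar\xi}\big)\,\nu,\\
\psi_\tau(v)&=\frac1{2\pi i}\,e_\tau(v)\,\partial\log R_v .
\end{align*}
These do not depend on the choice of $z$ or $\omega$. The form $\varphi_\tau(v)$ is smooth, and \eqref{derivs} gives
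\begin{equation}\label{exact}
\varphi_\tau(v)=-d\psi_\tau(v)\qquad\text{where }R_v\ne0.
\end{equation}

We have $|e_\tau(v)|=e^{-\pi y\|v\|^2}$, where $\|v\|^2=\ip vv+4R_v$ is a positive definite form varying continuously on $Y$. Hence the sums of $\varphi_\tau(v)$ over $L$ and over $L^\vee$ converge absolutely and uniformly. They are globally defined $2$-forms on $Y$.

\subsection{Stokes' theorem}

\begin{lemma}\label{stokes}
The series $G$ and $A$ converge, and
\[
\int_Y\sum_{v\in L^\vee}\varphi_\tau(v)=2G(\tau/3),\qquad\int_Y\sum_{v\in L}\varphi_\tau(v)=2A(\tau).
\]
\end{lemma}

\begin{proof}
The vector $v=0$ contributes $-\deg\cH|_Y=2b_0$. Fix $n\in\ZZ$, and let $\Phi_n$ and $\Psi_n$ be the sums of $\varphi_\tau(v)$ and $\psi_\tau(v)$ over the nonzero $v\in L^\vee$ with $\ip vv=2n/3$.

On a compact coordinate disc, only finitely many of these $v$ have $R_v\le1$ somewhere. For the others, $\psi_\tau(v)$ and its first derivatives are bounded by a polynomial in $\|v\|$ times $e^{-\pi y\|v\|^2}$. So we may sum \eqref{exact}, and $\Phi_n=-d\Psi_n$ away from the finitely many zeros of the $R_v$.

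At a zero $z=0$ of $\ip v\omega$ of order $m$ we have
\[
\psi_\tau(v)=q^{n/3}\,\frac m{2\pi i}\,\frac{dz}z+O(1).
\]
Apply Stokes' theorem outside small discs around the zeros, and let the discs shrink. For $n>0$ we obtain
\[
\int_Y\Phi_n=q^{n/3}\deg\widetilde Z_{2n}|_Y=2b_nq^{n/3}.
\]
For $n\le0$ the integral vanishes: there are no zeros, since $V_+$ is positive definite. Now sum over $n$, which absolute convergence allows. By \eqref{norms}, $v$ lies in $L$ exactly when $3\mid n$.
\end{proof}

\subsection{Poisson summation}

\begin{lemma}\label{poisson}
At every point of $Y$,
\[
\sum_{v\in L}\varphi_\tau(v)=\frac i{\sqrt3}\,\tau^{-11}\sum_{v\in L^\vee}\varphi_{-1/\tau}(v).
\]
\end{lemma}

\begin{proof}
Take Fourier transforms on $L_\RR$ with respect to $\ip{\,}{\,}$ and its self-dual measure, for which $L$ has covolume $\sqrt3$. By Poisson summation it suffices to show that $\widehat{\varphi_\tau}=i\tau^{-11}\varphi_{-1/\tau}$.

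Splitting $\xi$ into real and imaginary parts expresses $\varphi_\tau/\nu$ as a sum of two functions $e_\tau(v)\big(4\pi y\ip va^2-\ip aa\big)$ with $a\in V_+$. We may treat each separately and take $a$ to be a unit vector. In orthonormal coordinates with $x_1=\ip va$, the function is
\[
(4\pi yx_1^2-1)\prod_{j=1}^{20}e^{\pi i\tau x_j^2}\prod_{j=21}^{22}e^{-\pi i\bar\tau x_j^2}.
\]
The transform of $e^{\pi i\tau x^2}$ is $(-i\tau)^{-1/2}e^{-\pi ix^2/\tau}$. Differentiating this in $\tau$, and using $-2iy=\bar\tau-\tau$, we find that the transform of $(4\pi yx^2-1)e^{\pi i\tau x^2}$ is
\[
(-i\tau)^{-1/2}\,\frac{\bar\tau}{\tau}\,\Big(4\pi\frac y{|\tau|^2}x^2-1\Big)e^{-\pi ix^2/\tau}.
\]
Since $\operatorname{Im}(-1/\tau)=y/|\tau|^2$, the transform of the product is the same product at $-1/\tau$, multiplied by
\[
(-i\tau)^{-10}\,(i\bar\tau)^{-1}\,\bar\tau/\tau=i\tau^{-11}.\qedhere
\]
\end{proof}

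\begin{proof}[Proof of Theorem \ref{FE}]
Integrate Lemma \ref{poisson} over $Y$ and apply Lemma \ref{stokes}.
\end{proof}

\section{Proof of Theorem 1}

We recall three classical facts.
\begin{enumerate}
\item The group $\Gamma_1(3)$ is generated by $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\3&1\end{smallmatrix}\right)$, and its cusps are $\infty$ and $0$.
\item The space $M_k(\Gamma_1(3))$ has dimension $\lfloor k/3\rfloor+1$ for $k\ge0$. It contains $\alpha$ for $k=1$ and $\beta$ for $k=3$ \cite[Chapters 3 and 4]{DS}.
\item The form $\alpha$ is the theta series of $A_2$, while $\beta=\eta(3\tau)^9/\eta(\tau)^3$ and $\alpha^3-27\beta=\eta(\tau)^9/\eta(3\tau)^3$ (see \cite{BBG}). So, with $x=\beta/\alpha^3$, the transformation laws of theta and eta functions give
\begin{equation}\label{fricke}
\alpha(-1/3\tau)=-i\sqrt3\,\tau\,\alpha(\tau),\qquad x(-1/3\tau)=\tfrac1{27}-x(\tau).
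\end{equation}
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{fe}, $G(\tau)$ is a constant multiple of $\tau^{-11}A(-1/3\tau)$. The periodicity of $A$ therefore gives $G\big(\frac\tau{3\tau+1}\big)=(3\tau+1)^{11}G(\tau)$. Moreover $G$ is periodic, and the expansions of $G$ and $A$ show that it is holomorphic at both cusps. Hence $G\in M_{11}(\Gamma_1(3))$. This space has the basis
\begin{align*}
\alpha^{11}&=1+66q+1980q^2+35706q^3+\cdots,\\
\alpha^8\beta&=q+51q^2+1161q^3+\cdots,\\
\alpha^5\beta^2&=q^2+36q^3+\cdots,\\
\alpha^2\beta^3&=q^3+\cdots.
\end{align*}
So there is a polynomial $p(x)=p_0+p_1x+p_2x^2+p_3x^3$ with
\begin{equation}\label{GA}
G=\alpha^{11}p(x),\qquad A=-243\,\alpha^{11}p\big(\tfrac1{27}-x\big),
\end{equation}
where the second formula follows from \eqref{fe} and \eqref{fricke}.

The series $G$ and $A$ have the same constant term, so $p_0+243\,p(1/27)=0$. Multiplying by $81$ and using the four expansions above, we get
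\begin{equation}\label{relation}
0=19764p_0+729p_1+27p_2+p_3=96b_0+27b_1-9b_2+b_3.
\end{equation}
As $b_2=0$, this reads
\[
96(b_0+2)+27b_1+(b_3-192)=0.
\]
All three terms are nonnegative by \eqref{ineq}. Therefore $(b_0,b_1,b_2,b_3)=(-2,0,0,192)$, and solving the triangular system gives
\begin{align*}
p(x)&=-2+132x-2772x^2+18144x^3,\\
-243\,p\big(\tfrac1{27}-x\big)&=-2+324x+183708x^2+4408992x^3.
\end{align*}

By \eqref{Cd}, together with $b_0=-2$ and $b_1=0$, we have
\[
\Theta=\tfrac12\big(A(\tau)+G(\tau/3)\big).
\]
Substituting \eqref{GA} gives the stated formula. Both $A(\tau)$ and $G(\tau/3)$ are modular forms of weight $11$ for $\Gamma(3)$, and hence so is $\Theta$. The listed coefficients are read off from
\[
G=-2+192q^3+6804q^4+196272q^6+1835136q^7+\cdots.\qedhere
\]
\end{proof}

\begin{remark}
Equality in \eqref{ineq} shows that $Z_2=0$, that $Z_6=\Delta$, and that $\deg\cH|_Y=4$. So the proof also recovers the fact that smooth cubics have no Hodge classes of discriminant $2$ or $6$ \cite{V1,Ha}, and the degree of the Hodge bundle \cite{Lo,LZ}. With $b_2=0$, relation \eqref{relation} is the one given by the automorphic form of weight $48$ in \cite{La}, which we have not needed.
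\end{remark}

\begin{remark}\label{reduced}
For $d>6$ let $C_d^\circ\subset\PP^{55}$ be Hassett's reduced divisor, defined by saturated lattices of discriminant $d$, that is, by primitive vectors of $L^\vee$. Put $C_6^\circ=\Delta$, and $C_d^\circ=0$ for the remaining $d$. The period map is a submersion at smooth cubics, and it sends a very general nodal cubic to a very general point of $\delta^\perp$ \cite[\S4.2]{Ha}. Writing each $v$ as a multiple of a primitive vector, we get
\[
Z_d=\sum_{k^2|d}w_{d/k^2}\,C^\circ_{d/k^2},\qquad w_6=1,\quad w_e=2\ \ (e\ne6).
\]
Here the factor $2$ accounts for $\pm v$, and for $e=6$ it is absorbed by the ramification of $\pi$. By M\"obius inversion, for even $d>6$,
\[
\deg C_d^\circ=\frac12\sum_{k\ge1,\ 2k^2|d}\mu(k)\,b_{d/2k^2}.
\]
For $d=8,12,14$ this gives $3402$, $98136$ and $917568$.
\end{remark}

\end{document}
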